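\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\av}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp locality thresholds for hyperuniform and rigid point fields and for Gaussian zeros}
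\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyperuniform and number rigid point fields can be produced from a Poisson process by translation-equivariant rules. We determine how local such a rule can be, in every dimension $d$. If the number of points in a small box can be predicted from the noise within distance $r$ with mean error $o(r^{-d})$, then the number variance is at least of volume order. Error $O(r^{-d})$ is compatible with hyperuniformity. If the rule is finitary with finite expected coding volume, then the output is not number rigid, and this integral test is also sharp. In particular, no bounded-range algorithm produces either property, even if it may move, delete and create points. It also follows that sufficiently stabilizing counting statistics have volume-order variance automatically. For the zeros of the Gaussian entire function we find a stronger obstruction. Although their correlations decay at a Gaussian rate, every equivariant representation has prediction error at least $r^{-1-o(1)}$. We construct one with error $O(r^{-1})$.
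\end{abstract}

\textbf{Keywords}: Hyperuniformity; Rigidity; Poisson factors; Finitary codings; Variance lower bounds; Gaussian analytic functions.

\tableofcontents

\section{Introduction}

\subsection{Hyperuniform and rigid point fields}

A stationary point process on $\RR^d$ is \emph{hyperuniform} if the variance of the number of points in a ball of radius $T$ is $o(T^d)$ \cite{TS}. It is \emph{number rigid} if the configuration outside any bounded set determines the number of points inside \cite{GP}. The sine process, the Ginibre ensemble and the zeros of the Gaussian entire function have both properties \cite{G,GP,ST}. The Poisson process has neither. We refer to \cite{LR} for a survey.

\subsection{Building such fields from noise}

Many constructions of hyperuniform fields start from an input that is already globally ordered. One may perturb a lattice, or thin a Poisson process by matching it to a lattice \cite{KLY}. One may also place points in the cells of a partition into sets of equal volume \cite{GJT,KLLY,LK}.

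An ordered input is not necessary. Osada \cite{Os} proved that translation-invariant determinantal processes in a large class are isomorphic to Poisson processes. Bj\"orklund \cite{Bj} proved that every essentially free ergodic action of $\RR^d$ is isomorphic to a hyperuniform and maximally rigid point process. So both properties occur for \emph{factors} of a Poisson process, that is, for its images under measurable maps that commute with translations.

These results leave the following problem open. \emph{Can a local rule turn Poisson noise into a hyperuniform or a rigid point field? If not, how far must the rule look?}

\subsection{Earlier obstructions}

Negative answers are known for particular mechanisms. Klatt, Last, Lotz and Yogeshwaran \cite{KLLY} showed that transports satisfying a mixing condition preserve the asymptotic variance. For instance, finitely many steps of Lloyd's algorithm do not make a Poisson process hyperuniform. Lotz and Klatt \cite{LK} extended this theory. These results concern rules that move mass, and do not cover general rules that create or delete points. Dereudre and Flimmel \cite{DF} excluded hyperuniformity for a class of short-range Gibbs processes.

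There are also general lower bounds for variances of Poisson functionals \cite{PY,LPS,ScT}. To apply them, one must show that some local change of the input changes the functional. This is verified model by model. The problem above amounts to asking whether a cleverly designed rule can avoid all such changes.

\subsection{An integrality obstruction}

We show that no rule can. Consider first a rule of bounded range, and scale space so that the output has intensity $1/2$. Run the rule on a torus whose side is a large odd integer. The total number of points is an integer, while its mean is half an odd integer. So the total must fluctuate. Hence resampling some small part of the noise changes it, and this last statement transfers from the torus back to $\RR^d$.

For rules of unbounded range, decisions taken at larger scales may cancel these fluctuations. We find exactly when this is possible. Let $\delta(r)$ be the mean error in predicting a local count from the noise within distance $r$. For a finitary rule, let $R$ be the distance up to which the noise must be inspected.
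\begin{itemize}
\item Hyperuniformity is impossible if $\delta(r)=o(r^{-d})$, and possible with $\delta(r)=O(r^{-d})$ (Theorems~\ref{t:var} and~\ref{t:example}).
\item Number rigidity is impossible if $\EE R^d<\infty$, and possible under any tail bound that allows $\EE R^d=\infty$ (Theorem~\ref{t:rigid}).
\end{itemize}
The impossibility statements assume nothing about the form of the rule.

\subsection{Implications for Gaussian zeros}

The Gaussian entire function is an integral of white noise against a kernel of Gaussian decay. This representation is very local. However, it commutes with translations only up to a position-dependent change in the phase of the noise. Our general theorem shows that this defect cannot be removed by a comparably local rule.

We determine the cost of removing it (Theorem~\ref{t:gef}). The best decay exponent of $\delta(r)$ for the Gaussian zeros is $1$, whereas the best exponent among all planar hyperuniform fields is $2$.

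\subsection{Sources of the methods}

Exploiting a fractional density on a torus is the idea behind the theorems of Lieb, Schultz and Mattis \cite{LSM} and Oshikawa \cite{O} for quantum lattice systems. Power-law obstructions to finitary coding were found for colorings in \cite{HSW}. Our examples use the iterated Voronoi cells of \cite{TZ}. Rounding masses along a tree, and obtaining rigidity by recording information in distant points, are devices used in \cite{Bj}; see also \cite{KL} for rigidity without hyperuniformity. We need quantitative versions of these devices, which we prove here.

\section{Locality of factors and the general thresholds}\label{s:general}

\subsection{Two measures of locality}

The \emph{noise} $\omega$ is a homogeneous Poisson process on $\RR^d$ with i.i.d.\ marks in a standard probability space. A \emph{factor} is a point process $X=X(\omega)$, possibly with multiple points, such that $X(\omega+x)=X(\omega)+x$ a.s.\ for each $x\in\RR^d$. Throughout, \emph{factors are assumed to have positive and finite intensity}.

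We write $\Lambda_r=[-r,r]^d$ and $Q=[0,1)^d$, and $B(x,r)$ for a Euclidean ball. A \emph{box} is a product of intervals $[a_i,b_i)$. We put $X(f)=\int f\dd X$. The constants $c,C>0$ may change from line to line.

\begin{definition}[Dependence coefficient]
For a factor $X$ let
\[
\delta(r)=\sup_{A}\ \inf_{Y}\ \EE|X(A)-Y|,
\]
where $A$ ranges over boxes in $\Lambda_1$, and $Y$ over functions of the noise in $\Lambda_r$.
\end{definition}

The function $\delta$ is non-increasing. If $\omega,\omega'$ are two copies of the noise that agree on $\Lambda_r$, with outputs $X,X'$, then
\begin{equation}\label{e:couple}
\sup_A\EE|X(A)-X'(A)|\le2\delta(r).
\end{equation}
If the two copies are independent outside $\Lambda_r$, the left side is at least $\delta(r)$, by Jensen's inequality.

\begin{definition}[Coding radius]
A factor is \emph{finitary} if there is an a.s.\ finite positive integer $R=R(\omega)$ with the following property. For every $r$, the noise in $\Lambda_r$ determines the event $\{R\le r\}$ and, on this event, the restriction of $X$ to $\Lambda_1$. We call $R$ a \emph{coding radius}.
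\end{definition}

For a finitary factor,
\begin{equation}\label{e:finitary}
\delta(r)\le\EE\big[X(\Lambda_1)\one\{R>r\}\big].
\end{equation}

\subsection{The threshold for hyperuniformity}

\begin{theorem}\label{t:var}
Let $X$ be a factor with $\delta(r)=o(r^{-d})$. There is $c>0$ such that, for every bounded Borel set $W$ with non-empty interior,
\[
\liminf_{T\to\infty}\frac{\Var X(TW)}{|TW|}\ge c .
\]
\end{theorem}

\begin{theorem}\label{t:example}
For every $d\ge1$ there is a simple finitary factor with $\delta(r)+\PP(R>r)\le Cr^{-d}$ such that, for $T\ge2$,
\[
\Var X(B(0,T))\le
\begin{cases}CT^{d-1},&d\ge2,\\ C\log^2T,&d=1.\end{cases}
\]
\end{theorem}

We prove these theorems in Sections~\ref{s:var} and~\ref{s:tree}. The first one removes the non-degeneracy check for counting statistics.

\begin{corollary}
Suppose that an equivariant rule gives each point $v$ of the noise a weight $n(v)\in\{0,1,2,\dots\}$ and a radius $\varrho(v)$, and that $n(v)\one\{\varrho(v)\le r\}$ depends only on the noise in $v+\Lambda_r$. Suppose that the Palm expectations satisfy $0<\EE^0n<\infty$ and $\EE^0[n\one\{\varrho>r\}]=o(r^{-d})$. Then the variance of $\sum_{v\in TW}n(v)$ is at least of order $T^d$, for $W$ as above.
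\end{corollary}

Indeed, the factor with $n(v)$ points at $v$ has $\delta(r+1)\le C\,\EE^0[n\one\{\varrho>r\}]$. In particular, no non-empty dependent thinning whose stabilization radius has tail $o(r^{-d})$ is hyperuniform.

\subsection{The threshold for rigidity}

\begin{theorem}\label{t:rigid}
\begin{enumerate}
\item[(a)] A finitary factor with $\EE R^d<\infty$ is not number rigid.
\item[(b)] Let $p:\mathbb N\to[0,1]$ decrease to $0$, with $\sum_r r^{d-1}p(r)=\infty$. Then there is a simple, number rigid, finitary factor with $\PP(R>r)\le4^dp(r)$ for all integers $r\ge2$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{s:rigid}. By part (a), neither the sine process nor the Ginibre ensemble has a finitary coding with finite expected coding volume.

\begin{remark}\label{r:scale}
Dilating space replaces $\delta(r)$ by a function that is at most $C\delta(r/C)$ for large $r$, and preserves the condition $\EE R^d<\infty$. In the proofs of the impossibility statements we therefore assume that $X$ has intensity $1/2$. These proofs use only that the noise is stationary and is made of independent pieces on disjoint cubes. So they also apply to white noise, and to the Poisson clocks that drive an interacting particle system.
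\end{remark}

\section{Locality of the Gaussian zeros}

The Gaussian entire function is $F(z)=\sum_{n\ge0}g_nz^n/\sqrt{n!}$, where the $g_n$ are independent standard complex Gaussians. Its zero process $Z$ is stationary with intensity $1/\pi$, and its counts in bounded sets have moments of all orders \cite{HKPV}.

\begin{theorem}\label{t:gef}
\begin{enumerate}
\item[(a)] Let $X$ be any factor with the law of $Z$, and let $\epsilon>0$. Then $\delta(r)\ge r^{-1-\epsilon}$ for all large $r$. If $X$ is finitary, then also $\PP(R>r)\ge r^{-1-\epsilon}$ for all large $r$.
\item[(b)] There is a factor with the law of $Z$ and with $\delta(r)\le C/r$.
\end{enumerate}
\end{theorem}

We collect the necessary estimates in Section~\ref{s:estimates} and prove the theorem in Section~\ref{s:gef}.

\begin{remark}
Theorem~\ref{t:gef} determines the exponent, but leaves a factor $r^{o(1)}$ between the bounds. We do not claim that the factor in (b) is finitary. For the sine process and the Ginibre ensemble we obtain only the lower bounds of Section~\ref{s:general}.
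\end{remark}

\section{Proof of Theorem~\ref{t:var}}\label{s:var}

\subsection{Overview}

We assume that $X$ has intensity $1/2$. We also assume $\EE X(Q)^2<\infty$, since otherwise the variances are infinite for large $T$.

\begin{notation}\label{n:cells}
Distances in $\ZZ^d$ are taken in the supremum norm. The \emph{cell} $\omega_z$, $z\in\ZZ^d$, is the noise in $z+Q$, translated back to $Q$. The cells are i.i.d. For finite $U\subset\ZZ^d$, the operator $\av_U$ integrates out the cells in $U$. We put $U_r=\{0,\dots,r-1\}^d$.
\end{notation}

For a box $A\subset Q$, let $\xi_z(A)=X(z+A)$. Let $\xi_z^r(A)$ be its smallest conditional median given the cells within distance $r$ of $z$. This is a non-negative integer, and is the same function of these cells for every $z$. A median minimizes the mean absolute error, and a median of a non-negative variable is at most twice the mean. Hence
\begin{equation}\label{e:median}
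\|\xi_z(A)-\xi^r_z(A)\|_1\le\delta(r),\qquad\|\xi_z^r(A)\|_2\le2\|X(Q)\|_2 .
\end{equation}
We omit $A$ when $A=Q$. Define
\[
D_U^r=\sum_{z\in\ZZ^d}(1-\av_U)\xi_z^r,\qquad a(r)=\EE|D^r_{U_r}| .
\]
Only sites within distance $r$ of $U$ contribute to the sum. The number $a(r)$ measures the effect of a block of side $r$ on the total of the range-$r$ predictions.

The proof has three steps. In Step 1 we bound $a(r)$ below by a constant. In Step 2 we amplify this to polynomial growth. In Step 3 we show that the corrections from all larger scales can cancel at most $O(\sqrt{\log r})$ of it.

\subsection{Step 1: integrality}

\begin{proposition}\label{p:step1}
For odd $r$ we have $5^da(r)\ge\frac12-(5r)^d\delta(r)$.
\end{proposition}

\begin{proof}
Let $L=5r$. Place i.i.d.\ cells on the torus $(\ZZ/L\ZZ)^d$, evaluate the functions $\xi^r_z$ on them, and let $N$ be the sum over the torus. Each term has the same law as in $\ZZ^d$. So $|\EE N-L^d/2|\le L^d\delta(r)$. Since $N$ is an integer and $L^d$ is odd,
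\[
\EE|N-\EE N|\ge\tfrac12-L^d\delta(r).
\]
Partition the torus into $5^d$ translates $U^1,U^2,\dots$ of $U_r$, and reveal them in turn. The $i$-th martingale increment of $N$ is a conditional expectation of $(1-\av_{U^i})N$. The latter variable involves only the cells within distance $2r$ of $U^i$. These form a cube of side $5r$, which embeds in the torus. So $(1-\av_{U^i})N$ has the law of $D^r_{U_r}$, and $\EE|N-\EE N|\le5^da(r)$.
\end{proof}

\subsection{Step 2: amplification}

\begin{proposition}\label{p:step2}
Let $K=3\cdot18^2$. For every $r\ge1$,
\[
a(Kr)\ge3a(r)-4(3Kr)^d\delta(r).
\]
\end{proposition}

\begin{proof}
Put $V=U_{Kr}$. The difference $D_V^{Kr}-D_V^r$ has at most $(3Kr)^d$ non-zero terms. By \eqref{e:median}, each has $L^1$ norm at most $4\delta(r)$. It remains to show that $\EE|D_V^r|\ge3a(r)$.

The set $V$ contains the $m=(K/3)^d$ blocks $U^j=U_r+3rj$, for $j\in\{0,\dots,K/3-1\}^d$. Let $U$ be their union. Their mutual distances exceed $2r$, so no $\xi_z^r$ depends on two of them. Hence $D_U^r=\sum_jD^r_{U^j}$. Given the cells outside $U$, the summands are independent and centered. Symmetrization, Khintchine's inequality and the Cauchy--Schwarz inequality give
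\[
\EE|D_U^r|\ge\frac1{2\sqrt2}\,\EE\Big(\sum_j(D^r_{U^j})^2\Big)^{1/2}\ge\frac{\sqrt m}{2\sqrt2}\,a(r).
\]
Finally, $D^r_U=(1-\av_U)D^r_V$, so $\EE|D^r_U|\le2\EE|D^r_V|$. Since $\sqrt m\ge18$, the claim follows.
\end{proof}

Choose an odd $r_0$ so large that $a(r_0)\ge5^{-d}/4$, and that $4(3Kr)^d\delta(r)\le5^{-d}/4$ for all $r\ge r_0$. By induction,
\begin{equation}\label{e:growth}
a(K^ir_0)\ge2^i\,5^{-d}/4,\qquad i\ge0 .
\end{equation}

\subsection{Step 3: the larger scales}

For $r\ge2$ define the test variable
\[
\chi=(1-\av_{U_r})\sgn D^r_{U_r}.
\]
It is centered, bounded by $2$, and depends only on the noise in $[-2r,3r)^d$. Since $1-\av_{U_r}$ is self-adjoint,
\begin{equation}\label{e:test}
\sum_z\EE[\xi_z^r\chi]=a(r).
\end{equation}
For $y\in\RR^d$, write $\chi_y(\omega)=\chi(\omega-y)$.

\begin{proposition}\label{p:step3}
There is $C$, independent of $r$ and of the box $A\subset Q$, such that
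\[
\sum_z\big|\EE\big[(\xi_z(A)-\xi_z^r(A))\chi\big]\big|\le C\sqrt{\log r}.
\]
\end{proposition}

\begin{proof}
Let $t\ge r$ and $Y_z=\xi_z^{2t}(A)-\xi_z^t(A)$. If $\|z\|_\infty>5t$, then $Y_z$ is independent of $\chi$. By stationarity,
\[
\sum_z|\EE[Y_z\chi]|=\EE[Y_0S],\qquad S=\sum_{\|z\|_\infty\le5t}\pm\chi_{-z},
\]
for suitable deterministic signs. Split $S$ according to the $(5r)^d$ residue classes modulo $5r$. Each class contributes a sum of at most $C(t/r)^d$ independent, bounded, centered variables. Hoeffding's inequality gives $\|S\|_p\le C\sqrt p\,(rt)^{d/2}$ for $p\ge2$.

Take $p=2+\log t$, with conjugate exponent $p'$. By \eqref{e:median},
\[
\|Y_0\|_{p'}\le\|Y_0\|_1^{1-2/p}\|Y_0\|_2^{2/p}\le Ct^{-d}.
\]
Hence $\EE[Y_0S]\le C\sqrt{\log t}\,(r/t)^{d/2}$. Sum over $t=r,2r,4r,\dots$, and use that $\xi_z^t(A)\to\xi_z(A)$ in $L^1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:var}}]
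Let $\kappa(x)=\EE[X(x+Q)\chi]$. By \eqref{e:growth}, \eqref{e:test} and Proposition~\ref{p:step3}, we can fix $r=K^ir_0$ such that
\[
b:=\sum_{z\in\ZZ^d}\kappa(z)\ge a(r)-C\sqrt{\log r}>0 .
\]
The proposition also shows that $\sum_z|\EE[X(z+A)\chi]|$ is bounded uniformly over boxes $A\subset Q$. For $u\in Q$, one can cut $Q$ into at most $2^d$ boxes and reassemble them into $u+Q$ by integer translations. So $\sum_z\kappa(u+z)=b$, and the sum of absolute values is bounded uniformly in $u$. Thus $\kappa\in L^1(\RR^d)$ and $\int\kappa=b$.

Let $S_T=\int_{TW}\int_Q\chi_{y-u}\dd u\dd y$. It is centered, and $\Var S_T\le Cr^d|TW|$ by finite range of dependence. By stationarity and Fubini's theorem,
\[
\EE[X(TW)S_T]=\int_{TW}\int_{TW}\kappa(x-y)\dd x\dd y=\int\kappa(s)\,|TW\cap(TW+s)|\dd s .
\]
By dominated convergence, this equals $(b+o(1))|TW|$. The Cauchy--Schwarz inequality now gives $\Var X(TW)\ge(b^2+o(1))|TW|/(Cr^d)$.
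\end{proof}

\section{Proof of Theorem~\ref{t:rigid}}\label{s:rigid}

\subsection{Part (a)}

Suppose that $X$ is number rigid, has intensity $1/2$, and satisfies $\EE R^d<\infty$. We use Notation~\ref{n:cells}. Let $R_z=R(\omega-z)$ and
\[
\zeta_z=X(z+Q)\one\{R_z\le r\}.
\]
This is a function of the cells within distance $r$ of $z$. The hypothesis gives no useful rate for the mean of the discarded counts. We therefore replace the comparison of means in Step 1 by a gluing argument.

\subsubsection{Local conservation}

Resample the cells in a set $U\subset U_r$, and mark the new quantities with a prime. If $R_z<\dist(z,U_r)$, then $X$ and $X'$ agree on $z+Q$. By the Borel--Cantelli lemma, they agree outside a bounded set. Rigidity for the cubes $\Lambda_n$, $n\in\mathbb N$, then gives
\[
\sum_z\big(X(z+Q)-X'(z+Q)\big)=0\quad\text{a.s.}
\]
Suppose that $R_z,R_z'\le r$ at all sites within distance $r$ of $U_r$, and that $R_z<\dist(z,U_r)$ at all other sites. Then the last sum equals $\sum_z(\zeta_z-\zeta_z')$. Therefore
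\begin{equation}\label{e:conserve}
\PP\Big(\sum_z(\zeta_z-\zeta'_z)\ne0\Big)\le\epsilon_r:=2(3r)^d\,\PP(R>r)+C\sum_{n>r}n^{d-1}\PP(R\ge n).
\end{equation}
Since $\EE R^d<\infty$, we have $\epsilon_r\to0$.

\subsubsection{The total on a torus}

Consider a torus $\prod_i\ZZ/L_i\ZZ$ with $5r\le L_i\le20r$. Call a random array of cells on it \emph{admissible} if, in every cube of side $5r$, the cells are i.i.d.\ with the correct law. Let $N=\sum_z\zeta_z$, summed over the torus.

Partition the torus into at most $20^d$ blocks with sides at most $r$. Starting from an admissible array, replace the blocks one at a time by fresh independent cells. Every intermediate array is admissible. By \eqref{e:conserve}, each replacement changes $N$ with probability at most $\epsilon_r$. So $\PP(N\ne N^*)\le\eta:=20^d\epsilon_r$, where $N^*$ is the total for an independent i.i.d.\ array.

Applied to an i.i.d.\ array, this shows that $N^*$ takes some integer value $n(L)$ with probability at least $1-\eta$. Hence, for every admissible array,
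\begin{equation}\label{e:nL}
\PP\big(N=n(L)\big)\ge1-2\eta .
\end{equation}

\subsubsection{Gluing}

Fix $L_2,\dots,L_d$, and write $n(s)$ for $n(s,L_2,\dots,L_d)$. Let $s,t\in[5r,10r]$ be integers. Take i.i.d.\ arrays on the tori with first sides $s$ and $t$. Couple them to agree on the slab $-r\le z_1<r$, and to be independent otherwise.

Cut both tori between the layers $z_1=-1$ and $z_1=0$, and join them end to end. The new torus has first side $s+t$. Its array is admissible, because repeated cells are at distance $\min(s,t)\ge5r$. Every site has the same neighborhood of radius $r$ as before, so the two totals add. If $6\eta<1$, then \eqref{e:nL} yields
\[
n(s+t)=n(s)+n(t).
\]

It follows that $n(s+1)-n(s)=n(5r+1)-n(5r)$ for $5r\le s<10r$. Together with $n(10r)=2n(5r)$, this shows that $n(s)$ is proportional to $s$ on $[5r,10r]$. The same holds in every coordinate, so
\[
n(L)=q\,L_1\cdots L_d\qquad\text{on }[5r,10r]^d .
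\]
Here $q$ is a mixed difference of the integer-valued function $n$. Thus $q$ is a non-negative integer.

Consider an i.i.d.\ array on one of these tori, of volume $V$. Since $\EE N\le V/2$, we have $\PP(N\ge V)\le1/2$. For large $r$, \eqref{e:nL} therefore forces $q=0$. But $\PP(N\ge1)\ge\PP(\zeta_0\ge1)$, which tends to $\PP(X(Q)\ge1)>0$, while $\eta\to0$. This contradicts \eqref{e:nL} and proves part (a). \qed

\subsection{Part (b)}

Take noise of unit intensity, with marks $\varrho_v\in\{0,1,\dots\}$ satisfying $\PP(\varrho>n)=p(n+2)$. Then $\EE\varrho^d=\infty$. Let $n_v$ be the number of Poisson points in $v+\Lambda_{\varrho_v}$. Let $X$ consist of the pairs
\[
v,\qquad v+2^{-n_v}3^{-\varrho_v}e_1 ,
\]
where $e_1$ is the first coordinate vector. A coding radius is $R=2+\max\{\varrho_v:v\in\Lambda_2\}$, with $\max\emptyset=0$. It has the required tail.

Almost surely, no two Poisson points differ by a rational vector. So $X$ is simple, its pairs can be recognized, and each pair reveals $v$, $n_v$ and $\varrho_v$.

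Let $D$ be bounded, and let $H$ be a cube containing $D+\Lambda_1$. The configuration outside $D$ reveals all pairs with $v\notin H$. Since $\EE\varrho^d=\infty$, infinitely many of them satisfy $v+\Lambda_{\varrho_v}\supset H$. From any one of these we compute the number $m$ of Poisson points in $H$. Then $X(D)$ equals $2m$ minus the number of points outside $D$ that do not belong to a pair with $v\notin H$. So $X$ is number rigid. \qed

\section{A hierarchical construction}\label{s:tree}

\subsection{The hierarchy}

Using the marks, split the noise into independent Poisson processes $M_0,M_1,\dots$, with intensities proportional to $2^{-kd}$. Put $M_{-1}=\RR^d$. Let $\pi_j(y)$ be the point of $M_j$ nearest to $y$, with ties broken lexicographically.

\begin{definition}[Steps and territories]
A \emph{step of order $j\ge0$} is a segment from a point $y\in M_{j-1}$ to its \emph{parent} $\pi_j(y)$. Successive steps form a path $\gamma_u$ starting from each $u\in\RR^d$. One step lies \emph{below} another if it leads to it through successive parents. The \emph{territory} $V(v)$ of $v\in M_k$ is the set of $u$ with $\pi_k\circ\dots\circ\pi_0(u)=v$.
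\end{definition}

\begin{proposition}\label{p:tree}
For $k\ge0$ there are random integers $\tau=\tau(x,k)\ge2$, equivariant in $x\in\RR^d$ and non-increasing under the addition of Poisson points, with the following properties.
\begin{enumerate}
\item[(i)] $\PP(\tau>t)\le Ce^{-ct}$, uniformly in $k$.
\item[(ii)] The steps of order at most $k+1$ that meet $B(x,2^{k+1})$, and all steps below them, lie in $B(x,6\tau2^k)$.
\item[(iii)] The noise in $B(x,12t2^k)$ determines the event $\{\tau\le t\}$ and, on this event, the steps in \emph{(ii)}.
\end{enumerate}
\end{proposition}

We prove this in Section~\ref{ss:pftree}. For $k\ge1$, let $\nu(x,k)$ be the number of points of $M_{k-1}\cup M_k$ in $B(x,6\tau2^k)$. For $k=0$, let it be the number of points of $M_0$ in this ball plus the volume of the ball. By (i) and the Cauchy--Schwarz inequality, every moment of $\nu(x,k)$ is bounded uniformly in $k$.

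\subsection{Proof of Theorem~\ref{t:example}}

We send Lebesgue measure up the hierarchy, and turn whole units of mass into points along the way. Each $v\in M_0$ receives the mass $|V(v)|$. Each Poisson point $v$ keeps the integer part $n(v)$ of the mass it receives, and sends the fractional part to its parent. It then emits $n(v)$ points, placed independently and uniformly in $B(v,1)$ by means of its mark. Let $X$ be the resulting simple point process. For $v\in M_k$ with $k\ge1$, the number $n(v)$ is at most the number of children of $v$. In all cases $n(v)\le\nu(v,k)$.

\paragraph{Locality.} For $v\in M_k$ put $\varrho(v)=12\tau(v,k)2^k$. By Proposition~\ref{p:tree}, $R=2+\max\{\varrho(v):v\in\Lambda_2\}$ is a coding radius. Both $\PP(R>r)$ and $\delta(r)$ are at most
\[
\EE\sum_{v\in\Lambda_2}(1+n(v))\one\{\varrho(v)>r-2\}\le C\sum_{k\ge0}2^{-kd}e^{-cr/2^k}\le Cr^{-d}.
\]
The first inequality uses the Mecke formula, the monotonicity of $\tau$, and the Cauchy--Schwarz inequality.

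\paragraph{Variance.} Let $B=B(0,T)$. The \emph{moves of level $k$} are the transfers from points of $M_k$ to their parents and to the points they emit. For $k=0$ we include the initial transfers from $u$ to $\pi_0(u)$. Let $J_k$ be the net mass carried into $B$ by the moves of level $k$. Conservation of mass gives
\[
X(B)-|B|=\sum_{k\ge0}J_k,
\]
with a.s.\ finitely many non-zero terms.

Suppose that $2^k\le T$. Tile space by cubes of diameter $2^k$. Assign each move with exactly one endpoint in $B$ to the cube in which it crosses $\partial B$. There are $O((T/2^k)^{d-1})$ relevant cubes. The contribution of a cube with corner $x$ is bounded by $C\nu(x,k)$. On $\{\tau(x,k)\le t\}$ it is determined by the noise in $B(x,12t2^k)$. Lemma~\ref{l:moment} therefore gives
\[
\EE|J_k|+\Var J_k\le C(T/2^k)^{d-1}.
\]

Suppose that $2^k>T$. Then $|J_k|\le C\nu(0,k)$. Moreover, $J_k=0$ unless $B(0,T+1)$ contains a point of $M_k\cup M_{k+1}$, which has probability $O((T/2^k)^d)$. Hence $\|J_k\|_2\le C(T/2^k)^{d/4}$.

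Summing the means shows that $X$ has intensity $1$. Summing the standard deviations gives $O(T^{(d-1)/2})$ for $d\ge2$, and $O(\log T)$ for $d=1$. \qed

\section{Estimates for the Gaussian zeros}\label{s:estimates}

Let $\mathcal W$ be a standard complex white noise on $\CC$. The Gaussian entire function has the representation
\begin{equation}\label{e:white}
F^*(z):=e^{-|z|^2/2}F(z)=\frac1{\sqrt\pi}\int e^{-|z-w|^2/2+i\,\mathrm{Im}(z\bar w)}\dd\mathcal W(w),
\end{equation}
as one sees by expanding $e^{z\bar w}$ in a power series; compare \cite{Ts,BFC}. We need three estimates, which we prove in Section~\ref{s:deferred}.

For $t\ge1$, call a smooth function $f$ a \emph{bump of scale $t$} if its support has diameter at most $C_0t$ and $\|\nabla^if\|_\infty\le C_0t^{-i}$ for $i=0,1,2$. Here $C_0$ is a large fixed constant. The first estimate is an $L^p$ form of the variance bound of \cite{ST}.

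\begin{proposition}\label{p:bump}
For $p\ge2$ and every bump $f$ of scale $t$, we have $\|Z(f)-\EE Z(f)\|_p\le C_p/t$.
\end{proposition}

The second estimate says that local discrepancies between two copies of $Z$ affect a large count only in proportion to the perimeter. This is the source of the exponent $1$.

\begin{proposition}\label{p:perimeter}
Let $X,X'$ be two copies of $Z$, coupled in any way. Let $r\ge2$, $\beta\le1$ and $p\ge2$, and let $A$ be a box with sides at most $r$. Suppose that $\EE|X(A')-X'(A')|\le\beta$ for every box $A'$ with sides at most $1$ contained in $A+\Lambda_{4r}$. Then
\[
\EE|X(A)-X'(A)|\le C_p\big(\beta^{1-1/p}\,r\log r+r^{-1}\big).
\]
\end{proposition}

Both propositions hold, with the same proofs, for any fixed dilate of $Z$.

\begin{proposition}\label{p:rouche}
Let $Z,Z'$ be obtained by \eqref{e:white} from two white noises that agree on $B(0,m)$, where $m\ge0$. Then $\EE|Z(A)-Z'(A)|\le Ce^{-cm^2}$ for every box $A\subset\Lambda_1$.
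\end{proposition}

\section{Proof of Theorem~\ref{t:gef}}\label{s:gef}

\subsection{The lower bound}

We dilate so that $X$ has intensity $1/2$. Fix a smooth probability density $\phi$ supported in the open unit disk, and put $\phi_t=t^{-2}\phi(\cdot/t)$. Let $r\ge3$ be odd and $L=17r$. We may assume that $2\delta(r)\le1$.

Take noise on the torus $\RR^2/L\ZZ^2$, and extend it periodically. For $j\in\ZZ^2$, let $\omega^j$ agree with the periodic noise on $rj+[-8r,8r)^2$, and be fresh noise elsewhere. Make these choices periodic, so that $\omega^{j+17n}=\omega^j+Ln$ for $n\in\ZZ^2$. Each $\omega^j$ has the law of the planar noise. Let $X_j=X(\omega^j)$.

Put $A_j=rj+[0,r)^2$ and $f_j=\one_{A_j}*\phi_r$. The $f_j$ are bumps of scale $r$, and they sum to $1$. Consider
\[
N=\sum_{i\bmod17}X_i(A_i),\qquad N'=\sum_{j\bmod17}X_j(f_j).
\]
The first sum is an integer. By Proposition~\ref{p:bump}, the second satisfies $\EE|N'-L^2/2|\le C/r$. Since $L$ is odd,
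\begin{equation}\label{e:half}
\EE|N-N'|\ge\tfrac12-C/r .
\end{equation}

On the other hand, periodicity gives
\[
N-N'=\sum_{i\bmod17}\ \sum_{\|j-i\|_\infty\le1}(X_i-X_j)(f_j\one_{A_i}).
\]
The function $f_j\one_{A_i}$ is an average of indicators of the boxes $(A_j+y)\cap A_i$. The noises $\omega^i$ and $\omega^j$ agree on $ri+[-7r,7r)^2$. By \eqref{e:couple}, Proposition~\ref{p:perimeter} applies to each of these boxes with $\beta=2\delta(r)$. Together with \eqref{e:half}, it yields
\[
\tfrac12\le C_p\big(\delta(r)^{1-1/p}\,r\log r+r^{-1}\big).
\]
Since $p$ is arbitrary and $\delta$ is monotone, the bound on $\delta$ follows. The bound on $\PP(R>r)$ follows from \eqref{e:finitary} and H\"older's inequality. \qed

\subsection{The upper bound}

We use the hierarchy of Section~\ref{s:tree}, with $d=2$, to replace the phase $\mathrm{Im}(z\bar w)$ in \eqref{e:white} by an equivariant one.

\subsubsection{Long steps are rare}

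Let $I_k(x)$ be the event that a step of order $k+1$ meets $B(x,1)$. The unit neighborhood of a segment meets $B(y,2^k)$ in area at most $C2^k$. So the fraction of $x\in B(y,2^k)$ for which $I_k(x)$ occurs is at most $C2^{-k}\nu(y,k)$.

Multiply this bound by $\one\{\tau(y,k)>t\}$, take expectations, and use stationarity. For each $k$ and $t\ge0$ we obtain a deterministic vector $e$ with $|e|\le2^k$ such that
\begin{equation}\label{e:rare}
\PP\big(I_k(x),\ \tau(x+e,k)>t\big)\le C2^{-k}e^{-ct}\qquad\text{for all }x.
\end{equation}
Taking $t=0$ shows that a.s.\ each bounded set meets steps of only finitely many orders. Hence every path $\gamma_u$ tends to infinity. By Proposition~\ref{p:tree}(ii), the set of $u$ for which $\gamma_u$ meets a given bounded set is bounded.

\subsubsection{An equivariant phase}

Let $\iota(z,w;u)$ be the signed number of crossings of the oriented segment $[z,w]$ by $\gamma_u$. For fixed $z,w$, it is a.s.\ defined for almost every $u$. We choose the sign so that its sum over the sides of a closed polygon is the winding number of that polygon about $u$. Set
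\[
\alpha(z,w)=2\int\iota(z,w;u)\dd u,\qquad\theta(z)=\alpha(0,z).
\]
The function $\alpha$ is antisymmetric and equivariant. The integral of the winding number of a triangle is its signed area. For the triangle $0,w,z$ this gives
\begin{equation}\label{e:gauge}
\alpha(w,z)=\mathrm{Im}(z\bar w)-\theta(w)+\theta(z).
\end{equation}

Let the mark of each $v\in M_0$ contain an independent white noise. Translate it by $v$, restrict it to $V(v)$, and sum over $v$. Given the hierarchy, the result $\mathcal W$ is a white noise, and so is $\widetilde{\mathcal W}=e^{-i\theta}\mathcal W$.

Define $F$ by \eqref{e:white} with $\widetilde{\mathcal W}$ in place of $\mathcal W$, and let $X$ be its zero process. Then $X$ has the law of $Z$. By \eqref{e:gauge}, for each $z$ we have a.s.
\[
|F^*(z)|=\frac1{\sqrt\pi}\Big|\int e^{-|z-w|^2/2+i\alpha(w,z)}\dd\mathcal W(w)\Big| .
\]
The right side is equivariant, and $|F^*|$ is continuous. So $X$ is a factor.

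\subsubsection{Locality}

Resample the noise outside $\Lambda_r$, and mark the new quantities with a prime. Let $E_m$ be the event that the two hierarchies have the same steps meeting $B(0,m)$, and the same steps below these. On $E_m$ we have $\theta=\theta'$ and $\mathcal W=\mathcal W'$ on $B(0,m)$. We claim that
\begin{equation}\label{e:Em}
\PP(E_m^c)\le Cm^2/r,\qquad m\ge1 .
\end{equation}

We may assume that $m\le r/4$. Fix $|x|\le r/4$, put $t_k=r/(30\cdot2^k)$, and let $e_k$ be the corresponding vector in \eqref{e:rare}. Suppose that $\tau(x+e_k,k)\le t_k$. Then $2^k\le r/60$, and the ball in Proposition~\ref{p:tree}(iii) lies in $\Lambda_r$. So the steps of order $k+1$ that meet $B(x,1)$, and those below them, are the same in both hierarchies. The same holds for steps of order $0$ if $\tau(x,0)\le t_0$.

Apply \eqref{e:rare} to both hierarchies. The probability of a disagreement among the steps that meet $B(x,1)$, or those below them, is at most
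\[
Ce^{-cr}+C\sum_{k\ge0}2^{-k}e^{-cr/2^k}\le C/r .
\]
Covering $B(0,m)$ by $Cm^2$ unit balls proves \eqref{e:Em}.

Finally, condition on both hierarchies. Apply Proposition~\ref{p:rouche} to $\widetilde{\mathcal W}$ and $\widetilde{\mathcal W}'$, with the largest integer $m$ for which $E_m$ holds, or with $m=0$ if there is none. For every box $A\subset\Lambda_1$,
\[
\EE|X(A)-X'(A)|\le C\sum_{m\ge1}e^{-c(m-1)^2}\PP(E_m^c)\le C/r .
\]
Hence $\delta(r)\le C/r$. \qed

\section{Proofs of the estimates in Sections~\ref{s:tree} and~\ref{s:estimates}}\label{s:deferred}

\subsection{Proof of Proposition~\ref{p:tree}}\label{ss:pftree}

For an integer $t\ge2$, put $\ell=t2^k$ and $s_j=t2^{(j+k)/2}$ for $0\le j\le k+1$. Then $s_j<3\ell/2$ and $\sum_js_j<5\ell$. Let $G_t$ be the event that, for each such $j$, every point of $B(x,10\ell)$ is at distance less than $s_j$ from $M_j$. This event is increasing, and depends only on the noise in $B(x,12\ell)$. Let $\tau$ be the least $t\ge2$ for which $G_t$ occurs.

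A union bound over nets of mesh $s_j/2$ gives
\[
\PP(G_t^c)\le C\sum_{j\le k+1}2^{(k-j)d/2}\exp\big(-ct^d2^{(k-j)d/2}\big)\le Ce^{-ct}.
\]
This proves (i).

Suppose that $G_t$ occurs. Consider a step of order $j\le k+1$ that meets $B(x,6\ell)$ and ends at $v$. For every point of this segment, $v$ is a nearest point of $M_j$. Hence $|v-x|<6\ell+s_j$. If the step had length at least $s_j$, its point at distance $s_j$ from $v$ would lie in $B(x,10\ell)$ and violate $G_t$. So the step is shorter than $s_j$.

Now start from a step that meets $B(x,\ell)$, and argue by downward induction on the order. This step and all steps below it lie within distance $\ell+\sum_js_j<6\ell$ of $x$. This proves (ii).

Any configuration that agrees with the given one on $B(x,12\ell)$ also belongs to $G_t$, and has the same maps $\pi_0,\dots,\pi_{k+1}$ on $B(x,10\ell)$. This proves (iii). \qed

\subsection{Proof of Proposition~\ref{p:bump}}

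Since $Z=\frac1{2\pi}\Delta\log|F|$ and $\EE\log|F^*|$ is constant,
\[
Z(f)-\EE Z(f)=\frac1{2\pi}\int\Delta f(z)\,\log|F^*(z)|\dd z .
\]
For $n\ge1$, let $F_n^*(z)$ be the integral \eqref{e:white} restricted to $|w-z|\le n$. It is a complex Gaussian with variance at least $1/2$, and $\|F^*(z)-F_n^*(z)\|_2=e^{-n^2/2}$. For $\sigma=1/(2p)$ we have
\[
\big|\log|a|-\log|b|\big|\le C_p|a-b|^\sigma\big(|a|^{-\sigma}+|b|^{-\sigma}\big).
\]
The reciprocal of a complex Gaussian is integrable. So the Cauchy--Schwarz inequality gives $\|\log|F^*(z)|-\log|F_n^*(z)|\|_p\le C_pe^{-c_pn^2}$.

Split the integral over the $O(t^2)$ unit squares that meet the support of $f$. Lemma~\ref{l:moment}, with $b=C_pt^{-2}$, gives the bound $C_p/t$. \qed

\subsection{Proof of Proposition~\ref{p:perimeter}}

Put $\mu=X-X'$. We first show that a bump $f$ of scale $t$ supported in $A+\Lambda_{2r}$ satisfies
\begin{equation}\label{e:onebump}
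\EE|\mu(f)|\le C_p\,t\,\beta^{1-1/p}.
\end{equation}
For $z\in\ZZ^2$ and $y\in Q$,
\begin{align*}
f(z+y)=f(z)&+\int_0^{y_1}\partial_1f(z+s_1e_1)\dd s_1+\int_0^{y_2}\partial_2f(z+s_2e_2)\dd s_2\\
&+\int_0^{y_1}\!\!\int_0^{y_2}\partial_1\partial_2f(z+s)\dd s .
\end{align*}
Thus $(f-f(z))\one_{z+Q}$ is an integral of indicators of boxes in $z+Q$, with total weight at most $C/t$. For each of the $O(t^2)$ unit squares that meet the support of $f$, it follows that
\[
\EE\big|\mu(f\one_{z+Q})-f(z)\mu(z+Q)\big|\le C\beta/t .
\]

Let $G$ be the event that $\mu(z+Q)=0$ for all these squares. Then $\EE[|\mu(f)|\one_G]\le Ct\beta$. The numbers $\mu(z+Q)$ are integers, so $\PP(G^c)\le Ct^2\beta$. Proposition~\ref{p:bump} gives $\|\mu(f)\|_p\le C_p/t$. By H\"older's inequality,
\[
\EE[|\mu(f)|\one_{G^c}]\le C_pt^{-1}(t^2\beta)^{1-1/p}.
\]
This proves \eqref{e:onebump}.

Let $s$ be the power of $2$ in $[r,2r)$, and let $\phi_t$ be as in Section~\ref{s:gef}. Write
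\[
\one_A=(\one_A-\one_A*\phi_1)+\sum_{t=1,2,4,\dots,s/2}\one_A*(\phi_t-\phi_{2t})+\one_A*\phi_s .
\]
We bound the contribution of each term to $\EE|\mu(A)|$.

The first term is an average of functions $\one_A-\one_{A+y}$ with $|y|\le1$. Each is a signed sum of $O(r)$ indicators of boxes with sides at most $1$. So this term contributes at most $Cr\beta$.

The term with index $t$ is supported within distance $2t$ of $\partial A$. A smooth partition of unity splits it into $O(r/t)$ bumps of scale $t$. By \eqref{e:onebump}, it contributes at most $C_pr\beta^{1-1/p}$. There are $O(\log r)$ such terms.

The last term is a bump of scale $s$. By Proposition~\ref{p:bump}, it contributes at most $C/r$. \qed

\subsection{Proof of Proposition~\ref{p:rouche}}

Let $F,\widehat F$ be the two entire functions. The part of either function that comes from the noise outside $B(0,m)$ is analytic, and has variance at most $Ce^{-cm^2}$ on $B(0,3)$. By the mean value inequality, $\EE\sup_{B(0,2)}|F-\widehat F|\le Ce^{-cm^2}$. Similarly, $\EE\sup_{B(0,2)}|\partial_zF|\le C$.

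Let $0<\eta\le1$. Take a net of mesh $\eta^{3/2}$ in $\partial A$, with $O(\eta^{-3/2})$ points. Suppose that $\sup_{B(0,2)}|\partial_zF|\le\eta^{-1/2}$ and $\min_{\partial A}|F|\le\eta$. Then $|F|\le2\eta$ at some point of the net, and at each point this has probability at most $4\eta^2$. Hence $\PP(\min_{\partial A}|F|\le\eta)\le C\eta^{1/2}$.

By Rouch\'e's theorem,
\[
\PP\big(Z(A)\ne Z'(A)\big)\le C\eta^{1/2}+C\eta^{-1}e^{-cm^2}.
\]
Take $\eta=e^{-cm^2/2}$, and apply the Cauchy--Schwarz inequality with $\EE Z(\Lambda_1)^2<\infty$. \qed

\appendix
\section{A moment inequality}

We include the proof of the following standard inequality. The noise may be a marked Poisson process or a white noise.

\begin{lemma}\label{l:moment}
Let $p\ge2$ and $b,\ell>0$, and let $I\subset\ZZ^d$ be finite. Suppose that $\|Y_z\|_p\le b$ for $z\in I$. Suppose also that, for each $n\ge1$, there is a function $Y_z^n$ of the noise in $\ell(z+\Lambda_n)$ with $\|Y_z-Y_z^n\|_p\le b\,n^{-d-2}$. Then
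\[
\Big\|\sum_{z\in I}(Y_z-\EE Y_z)\Big\|_p\le C_{p,d}\,b\sqrt{|I|}.
\]
\end{lemma}

\begin{proof}
Put $Y_z^0=0$, so that $Y_z=\sum_{n\ge0}(Y_z^{n+1}-Y_z^n)$ in $L^p$. The $n$-th differences have norm at most $Cb(n+1)^{-d-2}$. They are independent when $z$ ranges over one residue class modulo $2n+3$. By the Marcinkiewicz--Zygmund inequality, their centered sum over one class has norm at most $C_{p,d}\,b(n+1)^{-d-2}\sqrt{|I|}$. Sum over the $(2n+3)^d$ classes, and then over $n$.
\end{proof}

\end{document}
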